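# HAMILTON CYCLES AND PATHS IN VERTEX-TRANSITIVE GRAPHS WITHOUT A HAMILTONIAN QUOTIENT

Claude

*Autonomous unpublished manuscript*

**Abstract.** It is shown that a connected Cayley graph has a Hamilton cycle whenever one of its generators generates a normal subgroup of order at least $10^9$. It is also shown that a connected vertex-transitive graph has a Hamilton path whenever a transitive group of automorphisms has a normal subgroup whose orbits are of prime length at least $10^9$ and are not independent sets. Nothing is assumed about the order, the valency or the hamiltonicity of the quotient graph.

*Keywords: vertex-transitive graph, Cayley graph, Hamilton cycle, semiregular automorphism, quotient graph, arborescence.*
Math. Subj. Class.: 05C25, 05C45.

## 1 Introduction

This paper concerns a problem of Lovász.

**Problem 1.1.** [13] Is there a Hamilton path in every finite connected vertex-transitive graph?

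For Cayley graphs on at least three vertices a Hamilton cycle is conjectured to exist. The best general result, due to Ma and Zhao [14], gives a cycle of linear length. Hamilton cycles are known to exist in Cayley graphs of order $N$ and valency at least $N^{1-c}$, for large $N$ [6]. They are also known to exist, apart from the familiar small exceptions, in vertex-transitive graphs of order $pq$ [7], of order $6p$ [8] and of prime-power order [15], and in Cayley graphs of order $pqrs$ [11].

Most results on special orders are proved by lifting. One factors out a semiregular automorphism, finds a Hamilton cycle in the quotient graph and lifts it. Alspach [2] developed this technique for orbits that induce connected subgraphs. In the form given in [10], if a generator $b$ generates a normal subgroup, of prime order say, and the quotient Cayley graph is hamiltonian, then so is the original graph. The drawback is the hypothesis on the quotient. The quotient is an arbitrary Cayley graph, so the hypothesis is itself an instance of the conjecture. We remove it when the normal subgroup is large.

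**Theorem 1.2.** *Let $S$ be a generating set of a finite group $G$. If some $b\in S$ generates a normal subgroup of order at least $10^9$, then $\mathrm{Cay}(G,S)$ has a Hamilton cycle.*

For vertex-transitive graphs we obtain the following two results.

**Theorem 1.3.** *Let $G$ be a transitive group of automorphisms of a connected graph $X$. Let $\langle\rho\rangle$ be a normal subgroup of $G$ of order $n\ge10^9$, where $\rho$ maps some vertex to a neighbor. Then $X$ has a $2$-factor with at most two cycles, and hence a Hamilton path. It has a Hamilton cycle in each of the following cases:*

1. *some element of $G$ that centralizes or inverts $\rho$ maps a vertex to a neighbor in another orbit of $\rho$;*
2. *$\rho$ is not conjugate in $G$ to any $\rho^j$ with $2\le |j|\le10^4$.*

Condition 2 holds if $n>10^{4m}+1$, where $m$ is the exponent of $G/C_G(\rho)$.

**Theorem 1.4.** *Let $X$ be a connected graph with a transitive group of automorphisms having a normal subgroup whose orbits have prime length $p\ge10^9$. If these orbits are not independent sets, then $X$ has a Hamilton path.*

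These theorems fall short of settling Problem 1.1 for all orders $kp$ with $p$ large, since they say nothing when the orbits are independent sets. We also do not know whether Theorem 1.3 always gives a cycle, and the constants have not been optimized.

The proofs replace the Hamilton cycle in the quotient by a spanning tree of bounded valency. Such trees were used for Cartesian products by Batagelj and Pisanski [5], and for long cycles in vertex-transitive graphs by Li and Methuku [12]. In a product, adjacent orbits are joined through $4$-cycles. In our graphs they span a generalized Petersen graph, which usually has none. We use its $8$-cycles instead, as in the lattice diagrams of Bannai [3] and Alspach [1]. The new point is that a whole branch of the tree can be made to act on its parent orbit in one of only three ways.

Section 2 contains the preliminaries and Section 3 the strategy. The induction is carried out in Sections 4 and 5. Section 6 deals with a parity difficulty, and the three theorems are proved in Section 7.

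## 2 Notation and auxiliary results

### 2.1 Orbits, steps and ratios

Graphs are finite and simple, and $X\langle U\rangle$ is the subgraph of $X$ induced on $U$. Throughout,
$$h=500,\qquad K=20h=10^4,\qquad n\ge10^9 .$$
For $x\in\mathbb Z_n$ let $\|x\|$ be the least absolute value of an integer representing $x$.

Let $\rho$ be an automorphism of $X$ with $k$ orbits, all of length $n$. In the *quotient graph*, two orbits are adjacent if an edge joins them. A *step* of an orbit $A$ is a unit $\delta$ of $\mathbb Z_n$ such that $v\sim\rho^\delta(v)$ for all $v\in A$.

Suppose that a step $\delta_A$ has been chosen for every orbit. We label $A$ by $\mathbb Z_n$ so that $\rho^{\delta_A}$ adds $1$. The edges $e_x=\{x,x+1\}$ then form a cycle $C_A$. We call $x$ the *tail* and $x+1$ the *head* of $e_x$.

The *ratio* of adjacent orbits $A,B$ is $D(A,B)=\delta_B\delta_A^{-1}$. The images under $\langle\rho\rangle$ of one edge between $A$ and $B$ form a perfect matching, whose edges we call *spokes*. The orbits are *parallel* if some perfect matching in $X$ between them maps $C_A$ onto $C_B$. This is so if $D(A,B)=\pm1$.

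A unit $D\ne\pm1$ satisfies $\|D\|\,\|D^{-1}\|\ge n-1$. Therefore
$$2\le\|D^{-1}\|\le K\quad\Longrightarrow\quad\|D\|>9K. \tag{1}$$
The ordered pair $(A,B)$ is *admissible* if $A$ and $B$ are parallel or $\|D(A,B)\|>K$. By (1), at least one of $(A,B)$ and $(B,A)$ is admissible.

### 2.2 Arborescences and generalized Petersen graphs

A vertex-transitive digraph with connected underlying graph is strongly connected. We call it simply *connected*.

**Proposition 2.1.** [9] *A connected vertex-transitive digraph of out-valency $d$ has vertex-connectivity at least $(d+1)/2$.*

**Proposition 2.2.** [4] *Let the arcs of a digraph carry weights in $[0,1]$, let $w$ be a vertex, and let $b$ be an integer. Suppose that weight at least $1$ enters every nonempty vertex set avoiding $w$, and that weight at most $b$ leaves each vertex. Then there is a spanning arborescence rooted at $w$ in which every vertex has at most $b+2$ children.*

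**Lemma 2.3.** *Let $(v,w)$ be an arc of a connected vertex-transitive digraph $\Gamma$. Then $\Gamma-v$ has a spanning arborescence rooted at $w$ in which every vertex has at most five children.*

*Proof.* If the out-valency $d$ is $1$, then $\Gamma-v$ is a directed path starting at $w$. If $d\ge2$, then by Proposition 2.1 the digraph $\Gamma-v$ is $\lambda$-arc-connected, where $\lambda=\lceil(d-1)/2\rceil\ge d/3$. Give each arc weight $1/\lambda$ and apply Proposition 2.2 with $b=3$. ∎

**Proposition 2.4.** [1, 3] *If $D$ is a unit of $\mathbb Z_n$ and neither $D$ nor $D^{-1}$ is $\pm2$, then the generalized Petersen graph $GP(n,D)$ is hamiltonian.*

## 3 Patches and the plan of the proof

In Sections 3 to 5 the graph $X$, the automorphism $\rho$ and the steps are as in Subsection 2.1. An *admissible tree* is a rooted spanning tree of the quotient graph such that

- every orbit has at most six children, and
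- $(A,B)$ is admissible whenever $B$ is a child of $A$.

Fix such a tree. Let $U_B$ be the union of the orbit $B$ and all its descendants.

A *window* of $C_A$ is a subpath $[x,x+8]$ with eight edges. Its tail is $x$ and its head is $x+8$. Let $B$ be a child of $A$. A *patch* for $B$ consists of two disjoint windows $P,Q$ of $C_A$ and two paths of $X$ such that

- the two paths partition $V(P)\cup V(Q)\cup U_B$, and
- their endvertices are the four endvertices of $P$ and $Q$.

A patch is of one of three types.

- **Type I.** Each path joins the two ends of one window.
- **Type T.** Each path joins the tail of one window to the head of the other.
- **Type R.** One path joins the two tails and the other joins the two heads.

For types T and R we also require that $Q=P+D$ with $\|D\|>K$, and we call $D$ the *offset*. Changing the sign of $\delta_A$ does not change the type. Since $\rho$ preserves $U_B$, a patch can be translated to any position on $C_A$.

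To *insert* a patch is to replace its two windows by its two paths. A patch of type I leaves the cycle structure unchanged. Inserted into $C_A$, a patch of type T splits it into two cycles, and a patch of type R reverses an arc.

We work from the leaves to the root. The patches of the children of $B$ can be inserted into $C_B$ so that at most two cycles result (Section 4). One or two $8$-cycles then turn this $2$-factor of $X\langle U_B\rangle$ into a patch for $B$ (Section 5). At the root at most two cycles remain, and it is a matter of parity to reduce them to one.

## 4 Inserting patches into an orbit

Fix an orbit $A$. Patches for distinct children of $A$ are always inserted at disjoint windows, so the result is $2$-regular. An edge or window of $C_A$ is *free* if it has no vertex in a window already used. The resulting graph is *coherent* if its cycles can be directed so that every edge of $C_A$ outside the used windows runs from tail to head. Patches of types I and T preserve coherence.

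At most twelve windows are ever used, and at most ten before the last insertion. This gives two counts.

(∗) Of the translates of a pair of windows, at most $2\cdot10\cdot17<h$ fail to be free when a patch is to be inserted. Of the translates of a pair of edges, at most $2\cdot12\cdot10<h$ fail to be free.

Let $F$ be a single coherent cycle obtained by inserting patches, and let $P,Q$ be disjoint free windows. Deleting their edges and inner vertices from $F$ leaves two directed paths. Give color $1$ to the path from the head of $P$ to the tail of $Q$, and color $0$ to the other one. Then:

- a patch of type T at $P,Q$ closes each color into a cycle;
- a patch of type R at $P,Q$ gives one cycle, in which color $1$ is reversed.

**Lemma 4.1.** *Let $F$ be as above, with at most ten used windows. Let $\|D\|>K$ and $\|E_1\|,\|E_2\|>2h$. Then there is $x$ such that $P=[x,x+8]$ and $Q=P+D$ are free and, once they are counted as used, the following hold.*

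*(i) The edge $e_{x+z}$ is free and of color $0$ for $-15h\le z\le-2$. It is free and of color $1$ for $9\le z\le15h$.*

*(ii) For $i=1,2$ there are $h$ values of $z$ for which $e_z$ and $e_{z+E_i}$ are free and of different colors.*

*Proof.* Since $n>4\cdot10\cdot(2K+9)$, we can choose $x$ so that no used window comes within distance $K$ of $x$, $x+D$, $x+E_1$ or $x+E_2$. Relabel so that $x=0$.

Consecutive free edges have the same color, and $\|D\|>K$. This proves (i). In the same way, $e_{D+z}$ is free and of color $0$ for $9\le z\le15h$.

Let $E=E_i$. Suppose first that $\|E-D\|>2h$. Then the edges $e_{E+z}$ with $-h-1\le z\le h+8$ are all free, and so have a common color. If this color is $1$, take $-h-1\le z\le-2$. If it is $0$, take $9\le z\le h+8$.

Suppose now that $\|E-D\|\le2h$. Take $2h+9\le z\le3h+8$. Then $e_z$ has color $1$. Moreover $z+E=D+z'$ with $9\le z'\le5h+8$, so $e_{z+E}$ has color $0$. ∎

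**Lemma 4.2.** *Suppose that a patch is given for each child of $A$, at most one of type R and exactly $c$ of type T. Let $\|E\|>2h$. Then the patches can be inserted so as to give a $2$-factor $F$ of $X\langle U_A\rangle$ with the following properties.*

*(a) If there is no patch of type R and $c$ is even, then $F$ is a single coherent cycle.*

*(b) If there is no patch of type R and $c$ is odd, then $F$ is coherent and has two cycles. Coloring the edges by these cycles, Lemma 4.1(i) holds for some $x$, and Lemma 4.1(ii) holds for $E$.*

*(c) If there is a patch of type R, then $F$ is a single cycle. For some $z$, the edges $e_z$ and $e_{z+E}$ are free, and $F$ traverses exactly one of them from tail to head.*

*Proof.* Insert the patches of type I at any free positions. Then treat the patches of type T in pairs. Insert the first of a pair according to Lemma 4.1, taking for $E_1$ the offset of the second. This gives two cycles. By Lemma 4.1(ii) and (∗), the second patch can be placed with its windows on different cycles, and it merges them. So after each pair we again have a single coherent cycle. This proves (a).

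For (b), insert the last patch of type T according to Lemma 4.1 with $E_1=E$.

For (c) with $c$ even, insert the patch of type R according to Lemma 4.1 with $E_1=E$. If $c$ is odd, first insert the last patch of type T, taking for $E_1$ the offset of the patch of type R, and $E_2=E$. Then insert the patch of type R with its windows on different cycles. In both cases we obtain one cycle, which traverses color $0$ forwards and color $1$ backwards. Lemma 4.1(ii) and (∗) provide $z$. ∎

## 5 Constructing patches

Let $B$ be a child of $A$ that is not parallel to $A$. Put $D=D(A,B)$ and $\varphi=D^{-1}$, so that $\|D\|>K$. By changing signs of steps, from the root downwards, we may regard $\varphi$ as an integer with $2\le\varphi\le n/2$.

Write $f_y=\{y,y+1\}$ for the edges of $C_B$. Choose the origins so that a spoke joins $x\in A$ to $x\varphi\in B$. For $y=x\varphi$, the spokes match
$$x\leftrightarrow y,\qquad x+1\leftrightarrow y+\varphi,\qquad x+D\leftrightarrow y+1,\qquad x+D+1\leftrightarrow y+\varphi+1. \tag{2}$$
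These four spokes form an $8$-cycle with $e_x$, $e_{x+D}$, $f_y$ and $f_{y+\varphi}$. To *switch at* $y$ is to delete the latter four edges and add the four spokes. As $\varphi$ is a unit, we can switch at any $y$.

**Lemma 5.1.** *Let $F$ be a $2$-factor of $X\langle U_B\rangle$ containing the edges of $C_B$ named below.*

*(i) If $F$ is one cycle, and traverses $f_y$ and $f_{y+\varphi}$ in the same sense, then $B$ has a patch of type T.*

*(ii) If $F$ is one cycle, and traverses them in opposite senses, then $B$ has a patch of type I.*

*(iii) If $F$ has two cycles, and these two edges lie on different cycles, then $B$ has a patch of type R.*

*(iv) Let $2\le t\le7$. Suppose that $F$ has two cycles and contains $f_y$, $f_{y+\varphi}$, $f_{y+t\varphi}$ and $f_{y+(t+1)\varphi}$, with the middle two on different cycles. Then $B$ has a patch of type I or T. It has one of type I if, in addition, $F$ is coherent and the outer two edges lie on different cycles.*

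*Proof.* We use the windows $[x,x+8]$ and $[x+D,x+D+8]$, where $y=x\varphi$.

For (i) to (iii), switch at $y$. Deleting $f_y$ and $f_{y+\varphi}$ from $F$ leaves two paths. By (2), they join the vertices of $A$ as follows.

| Case | First path | Second path |
|---|---|---|
| (i) | $x$ to $x+D+1$ | $x+D$ to $x+1$ |
| (ii) | $x$ to $x+1$ | $x+D$ to $x+D+1$ |
| (iii) | $x$ to $x+D$ | $x+1$ to $x+D+1$ |

Extending them along the rest of the two windows gives the required patches.

For (iv), switch at both $y$ and $y+t\varphi$. The four edges of $C_B$ are disjoint, because their ends are matched to eight distinct vertices of $A$. The subpath $[x+1,x+t]$ of $C_A$ now joins the tails of $f_{y+\varphi}$ and $f_{y+t\varphi}$, and the subpath $[x+D+1,x+D+t]$ joins their heads. So the two cycles of $F$ are merged into one, and if $F$ is coherent then one of them is reversed.

The ends of $f_y$ and $f_{y+(t+1)\varphi}$ are attached as in (2), with $x+t+1$ and $x+D+t+1$ in place of $x+1$ and $x+D+1$. The argument for (i) or (ii) therefore applies to the merged cycle. ∎

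**Lemma 5.2.** *Let $B$ be an orbit other than the root. Suppose that patches are given for its children, exactly $c$ of them of type T.*

*(a) Suppose that none is of type R. Then $B$ has a patch of type I or T. It has one of type I if $B$ is parallel to its parent, and one of type T if it is not and $c$ is even.*

*(b) Suppose that $B$ is not parallel to its parent and that $\varphi>2h$. If none of the patches is of type R and $c$ is odd, then $B$ has a patch of type R. If exactly one is of type R, then $B$ has a patch of type I.*

*Proof.* Let $A$ be the parent of $B$. Apply Lemma 4.2 to $B$, with $E=\varphi$ whenever $\varphi$ is defined and exceeds $2h$. Let $F$ be the resulting $2$-factor.

(a) Suppose first that $A$ and $B$ are parallel. Choose a free edge of $C_B$ on each cycle of $F$. If there are two cycles, choose $f_{x-20}$ and $f_{x+20}$, with $x$ as in Lemma 4.2(b). Each chosen edge lies in a $4$-cycle with an edge of $C_A$. Replace that edge of $C_A$ by a path around the corresponding cycle of $F$. This is a patch of type I.

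Suppose now that they are not parallel. If $c$ is even, apply Lemma 5.1(i) to any free pair $f_y,f_{y+\varphi}$.

If $c$ is odd and $\varphi\le2h$, take $t=7$ and $y=x-2-\varphi$, with $x$ as in Lemma 4.2(b). Since $9\le6\varphi-2<7\varphi-2\le15h$, all four edges in Lemma 5.1(iv) are free, and the middle two lie on different cycles.

If $c$ is odd and $\varphi>2h$, take $t=2$. There are $h$ values of $y$ for which $f_{y+\varphi}$ and $f_{y+2\varphi}$ are free and on different cycles. By (∗), for one of them $f_y$ and $f_{y+3\varphi}$ are free too. So Lemma 5.1(iv) applies again.

(b) Combine Lemma 4.2(b) with Lemma 5.1(iii), and Lemma 4.2(c) with Lemma 5.1(ii). ∎

By induction from the leaves, **every orbit other than the root has a patch of type I or T.**

**Proposition 5.3.** *If the quotient graph has an admissible tree, then $X$ has a $2$-factor with at most two cycles. If the root has only one child, and is parallel to it, then $X$ is hamiltonian.*

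*Proof.* Apply Lemma 4.2 to the root. In the second case the only patch can be taken of type I. ∎

The graphs $GP(n,2)$ with $n\equiv5\pmod 6$ are not hamiltonian [1], so two cycles cannot be avoided in this generality.

**Proposition 5.4.** *Suppose that the quotient graph is connected and vertex-transitive. Suppose also that no two orbits are parallel, and that $\|D(A,B)\|>K$ for all ordered pairs of adjacent orbits. Then $X$ is hamiltonian.*

*Proof.* The case $k=1$ is trivial, and the case $k=2$ follows from Proposition 2.4. Let $k\ge3$.

Lemma 2.3 gives a spanning tree of the quotient with all valencies at most $6$. If they are all odd, detach a leaf and attach it to another of its neighbors. So we may assume that some vertex has even valency, and we take it as the root. The tree is admissible, and $\varphi>2h$ on all its edges.

Suppose that every orbit has an even number of children. Then, by induction, every orbit other than the root has a patch of type T. Lemma 4.2(a), applied to the root, gives a Hamilton cycle.

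Otherwise, call an orbit *good* if it has a patch of type R, or has patches of both types I and T. Take an orbit farthest from the root among those with an odd number of children. Its children have patches of type T, so it is good by Lemma 5.2(b).

We claim that an orbit $B$ other than the root is good if it has a good child $B'$. If patches of types I and T can be chosen for the children of $B$ with $c$ odd, then $B$ has a patch of type R. If not, then $c$ is even for every such choice. Hence $B$ has a patch of type T, and $B'$ cannot have patches of both types I and T. So $B'$ has one of type R, and Lemma 5.2(b) gives $B$ a patch of type I. This proves the claim.

It follows that the root has a good child. Either the patches of the children of the root can be chosen of types I and T with $c$ even, or one of them can be chosen of type R. Lemma 4.2(a) or (c) now gives a Hamilton cycle. ∎

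## 6 Cayley graphs with a small ratio

Let $X=\mathrm{Cay}(G,S)$ be connected, with $S=S^{-1}$ and edges $\{g,gs\}$. Let $b\in S$ generate a normal subgroup $N$ of order $n$, and let $\rho$ be left multiplication by $b$. Define $\chi(g)\in\mathbb Z_n^*$ by $gbg^{-1}=b^{\chi(g)}$. The orbit $gN$ has step $\chi(g)$, and $D(gN,gsN)=\chi(s)$.

**Proposition 6.1.** *If $j=\|\chi(s)^{-1}\|$ satisfies $2\le j\le K$ for some $s\in S$, then $X$ is hamiltonian.*

*Proof.* Let $\ell$ be the order of $sN$ in $G/N$. Since $j^\ell\equiv\pm1\pmod n$, we have $\ell\ge3$. Put $A_i=s^iN$ and $\delta_i=\chi(s)^i$ for $i\in\mathbb Z_\ell$. As spokes from $A_i$ to $A_{i+1}$ we use the edges $\{g,gs\}$. By (1), $\|\chi(s)\|>9K$, so all pairs $(gN,gsN)$ are admissible.

**The tree.** Let $H=\langle b,s\rangle$. The orbits in each left coset of $H$ form a directed cycle of admissible pairs.

Suppose that $H\ne G$. The admissible pairs define a connected vertex-transitive digraph on the left cosets of $H$. By symmetry, some admissible pair $(A_0,B)$ leaves $H$. Apply Lemma 2.3 to the corresponding arc. Enter each coset at the orbit prescribed by the arborescence, and run along its directed cycle through all its orbits. This gives a tree rooted at $B$, spanning the orbits outside $H$, in which every orbit has at most six children.

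Make $B$ a child of the root $A_0$, and attach the path $A_1,\dots,A_{\ell-1}$ to $A_0$ as a second branch. The tree is admissible. Fix a patch of type I or T for $B$. If $H=G$, there is no $B$, and we proceed as if its patch were of type I.

**Types along the path.** Let $1\le i\le\ell-1$. We claim:

(†) If $A_i$ has no child, or its child has a patch of type I, then $A_i$ has a patch of type T. If its child has a patch of type T, then $A_i$ has a patch of type I.

The first statement is part of Lemma 5.2(a). For the second, the patches of type T used here come from Lemma 5.1, so they have offset $D=\pm\chi(s)$. Insert the patch at $[0,8]$ and $[D,D+8]$, and take $\varphi=j$, $t=7$ and $y=-2-j$. As $\|D\|>9K$, the edges $f_y$ and $f_{y+j}$ lie on one cycle, while $f_{y+7j}$ and $f_{y+8j}$ lie on the other. So Lemma 5.1(iv) gives type I.

By (†), $A_1$ has a patch of type T if $\ell$ is even, and of type I if $\ell$ is odd. If this is also the type of the patch for $B$, then Lemma 4.2(a) gives a Hamilton cycle. Two cases remain.

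**Case 1. $\ell$ is odd and the patch for $B$ is of type T.**

By Lemma 4.2(a) and (c), it suffices to find a patch of type T or R for $A_1$.

Suppose that two disjoint paths arrive in $A_i$ at $u$ and $\rho^\delta(u)$, where $\delta\ne\pm\delta_i$ is a unit. Choose $\varepsilon_i=\pm1$, and delete from $C_{A_i}$ the edges joining these two vertices to their images under $\rho^{\varepsilon_i\delta_i}$. Two paths remain, each from one of the two vertices to one of the images. So our paths can be continued to cover $A_i$ and then, along spokes, to arrive in $A_{i+1}$ at vertices that again differ by $\rho^\delta$.

Let $r$ be the least positive integer with $\chi(s)^r=\pm1$. It divides $\ell$, and so is odd.

If $r<\ell$, put $q=\ell-1-r$, which is odd and positive. Start two paths at the ends of an edge of $C_{A_q}$, and continue them through $A_{q+1},\dots,A_{\ell-2}$. Since $\delta_{\ell-1}=\pm\delta_q$, they arrive at the ends of an edge of $C_{A_{\ell-1}}$. Join them along the rest of that cycle. This is a patch of type I for $A_{q+1}$. By (†), $A_1$ has a patch of type T.

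If $r=\ell$, start at the ends of an edge $e_x$ of $C_{A_0}$ and continue through $A_1,\dots,A_{\ell-1}$. The paths return to the ends of an edge $e_{x+D'}$ of $C_{A_0}$. Choose $a$ with $K<j^a\le K^2$. Then $\delta_i=\pm j^a\delta_0$ for some $1\le i\le\ell-1$, and changing $\varepsilon_i$ changes $D'$ by $\pm2j^a$. So we can arrange that $\|D'\|>K$. This is a patch of type T or R for $A_1$.

**Case 2. $\ell$ is even and the patch for $B$ is of type I.**

Here $\ell\ge4$. For $j\ne3$ we find a patch of type I for $A_1$, and Lemma 4.2(a) then finishes the proof.

*Suppose that $j\ge4$.* The patch of type T for $A_{\ell-1}$ comes from a single switch. It therefore removes only two edges from the cycle on $A_{\ell-2}$, say $f_0$ and $f_D$, where $\|D\|>9K$. The edges $f_{-2}$ and $f_{j-2}$ survive and lie on different cycles. By Lemma 5.1(iii), $A_{\ell-2}$ has a patch of type R, which again comes from a single switch.

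Insert this patch into the cycle on $A_{\ell-3}$ in the same position. The edges $f_{-2}$ and $f_{j-2}$ of that cycle survive and are traversed in opposite senses. By Lemma 5.1(ii), $A_{\ell-3}$ has a patch of type I. As $\ell-3$ is odd, (†) gives $A_1$ a patch of type I.

*Suppose that $j=2$.* Then $2^\ell\equiv1\pmod n$, so $n$ is odd and $n<2^\ell$. Start at $v\in A_0$ and follow a spoke to $A_1$. In each of $A_1,\dots,A_{\ell-1}$, traverse the whole cycle, in either direction, and leave by a spoke. We return to $A_0$ at the image of $v$ under
$$\rho^{\,w+\varepsilon_1\delta_1+\dots+\varepsilon_{\ell-1}\delta_{\ell-1}},$$
where $w$ is fixed and the signs $\varepsilon_i$ are arbitrary.

Up to signs and a common unit factor, the steps $\delta_0,\dots,\delta_{\ell-1}$ are $2^{\ell-1},\dots,2,1$. The signed sums of these numbers are $2^\ell$ consecutive odd integers, which cover $\mathbb Z_n$. So the signs can be chosen to make the exponent above equal to $\pm\delta_0$. The path then joins the ends of an edge of $C_{A_0}$, and gives a patch of type I.

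*Suppose that $j=3$.* Write $u_x$ for the vertices of $A_0$, and $v_x$ for the vertex of $A_{\ell-1}$ joined to $u_x$ by a spoke. Then $v_x\sim v_{x+3}$. Let $v_x\approx v_y$ denote the arc between $v_x$ and $v_y$, in the cycle on $A_{\ell-1}$, that avoids the other listed vertices.

If $n\equiv1\pmod3$, consider the path
$$u_0\,v_0\approx v_4\,u_4\,u_3\,v_3\approx v_2\,u_2\,u_1\,v_1\approx v_5\,u_5 .$$
If $n\equiv2\pmod3$, consider the path
$$u_0\,v_0\approx v_5\,u_5\,u_6\,v_6\,v_3\,u_3\,u_4\,v_4\,v_7\,u_7\,u_8\,u_9\,v_9\approx v_1\,u_1\,u_2\,v_2\approx v_{10}\,u_{10}.$$
Each covers $A_{\ell-1}$ and replaces a short subpath of $C_{A_0}$.

Apply (†) to the shorter path $A_1,\dots,A_{\ell-2}$. It gives $A_1$ a patch of type I. Inserting this patch and the patch for $B$ away from $u_0,\dots,u_{10}$ produces a Hamilton cycle. ∎

## 7 Proofs of Theorems 1.2, 1.3 and 1.4

*Proof of Theorem 1.3.* Every subgroup of $\langle\rho\rangle$ is normal in the transitive group $G$, so $\rho$ is semiregular. We may assume that it has at least two orbits. Define $\chi$ by $g\rho g^{-1}=\rho^{\chi(g)}$.

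Let $A_0$ be an orbit in which $1$ is a step. For an orbit $A$ put
$$\Sigma_A=\{\pm\chi(g):g(A_0)=A\}.$$
Each element of $\Sigma_A$ is a step of $A$, and the sets $\Sigma_A$ are cosets of one subgroup of $\mathbb Z_n^*$. Hence the set $\Sigma_B\delta_A^{-1}$ does not depend on the choice of $\delta_A\in\Sigma_A$.

For adjacent orbits $A,B$, draw an arc $(A,B)$ if this set contains $1$ or an element $D$ with $\|D\|>K$. The resulting digraph is $G$-invariant. It is connected by (1).

Apply Lemma 2.3 to any arc $(A,B)$, and add this arc to the arborescence. Choosing the steps from the root $A$ downwards makes the tree admissible. By Proposition 5.3, $X$ has a $2$-factor with at most two cycles. If there are two, an edge between them gives a Hamilton path.

In case 1 there are adjacent orbits with $\Sigma_A=\Sigma_B$. Start with the arc $(A,B)$ and take $\delta_B=\delta_A$. Then Proposition 5.3 gives a Hamilton cycle.

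In case 2, choose the steps arbitrarily from the sets $\Sigma_A$. Every ratio $D$ satisfies $D=\pm1$ or $\|D\|>K$, so all ordered pairs of adjacent orbits are admissible. If two orbits are parallel, apply Lemma 2.3 to that pair and use Proposition 5.3. If not, apply Proposition 5.4. ∎

*Proof of Theorem 1.2.* We use the notation of Section 6, replacing $S$ by $S\cup S^{-1}$. If $2\le\|\chi(s)\|\le K$ for some $s\in S$, then Proposition 6.1 applies to $s^{-1}$. Otherwise every ratio $D$ of adjacent orbits satisfies $D=\pm1$ or $\|D\|>K$, and we conclude as in case 2 above. ∎

*Proof of Theorem 1.4.* Let $G$ be the transitive group, and let $P$ be a Sylow $p$-subgroup of the given normal subgroup. Then $P$ induces a regular group of order $p$ on each of its orbits, and these are the given orbits. By the Frattini argument $N_G(P)$ is transitive, so we may assume that $P$ is normal in $G$. If $|P|=p$, then Theorem 1.3 applies.

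Suppose that $|P|>p$. Call two orbits *equivalent* if $P$ has the same kernel on them. There is more than one class. Adjacent inequivalent orbits are completely joined, since the kernel on one is transitive on the other.

For each class choose an element of $P$ acting nontrivially on it. The permutation $\rho$ that acts on each class as the chosen element is a semiregular automorphism of $X$ of order $p$.

The $P$-orbit of an edge inside an orbit is a cycle. Let $\Sigma_A$ consist of the steps of those $G$-images of this cycle that lie on $A$. These sets are again cosets of one subgroup of $\mathbb Z_p^*$.

For equivalent adjacent orbits, ratios are determined by the action of $P$, so $G$ preserves them. Draw arcs between such orbits as in the proof of Theorem 1.3. Inequivalent adjacent orbits are parallel for any choice of steps, and we join them by arcs in both directions.

The resulting digraph is connected and $G$-invariant. As $X$ is connected, some arc joins inequivalent orbits. Lemma 2.3, applied to this arc, and Proposition 5.3 give a Hamilton cycle in $X$. ∎
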